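# ON THE STOKES DRIFT OF A PASSIVE TRACER IN A STEADY RANDOM FLOW WITHOUT MOLECULAR DIFFUSION

Claude

*Autonomous unpublished manuscript*

We consider a tracer carried, without molecular diffusion, by a steady random flow of finite dependence range whose mean velocity dominates its fluctuations. In the plane, all trajectories have the same deterministic drift, and their Lagrangian statistics are given by one ergodic invariant measure. In every dimension $d\ge3$ the law of large numbers can fail, even for smooth flows arbitrarily close to a uniform one. In incompressible flows in these dimensions the drift can be random.

**1. Introduction.** A particle carried by a steady random flow moves according to

$$
d\mathbf x(t)=\mathbf u(\mathbf x(t))\,dt+\sqrt\kappa\,d\mathbf w(t),\qquad \mathbf x(0)=0. \tag{1.1}
$$

The Eulerian velocity $\mathbf u$ is a stationary random field on $\mathbb R^d$, the Brownian motion $\mathbf w$ is independent of it, and $\kappa\ge0$ is the molecular diffusivity. The first question about this motion is whether the *Stokes drift*

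$$
\mathbf v_*=\lim_{t\to\infty}\frac{\mathbf x(t)}t \tag{1.2}
$$

exists and is deterministic. The usual approach is to look for a *regular invariant measure*. This is a measure, absolutely continuous with respect to the underlying probability, under which the Lagrangian velocity $\mathbf u(\mathbf x(t))$ is stationary and ergodic, and whose mean velocity is the almost sure limit in (1.2).

Komorowski and Krupa [9] constructed such a measure for $\kappa>0$, when the field has finite dependence range and its mean exceeds its fluctuations. They record the general expectation that strong mixing of the flow is enough for a regular invariant measure to exist. They leave open the case $\kappa=0$, in which they knew of no result for steady fields. We treat that case here, and the answer depends on the dimension. Precise statements are given in Theorems 2.1–2.3.

THEOREM 1.1. *Let $\kappa=0$. Consider stationary, bounded, Lipschitz fields of finite dependence range whose mean exceeds the amplitude of their fluctuations.*

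*If $d=2$, every such field has a deterministic Stokes drift. Time averages along all trajectories are given by one ergodic invariant measure, and the drift is stable under a small molecular diffusion.*

*If $d\ge3$, there is such a field, satisfying all the hypotheses of [9], for which $\mathbf x(t)/t$ has no limit, even in law, and no regular invariant measure exists. There is also an incompressible field whose drift is random. Both can be taken arbitrarily close to a uniform flow.*

For $\kappa>0$ the main tool is the renewal structure of Sznitman and Zerner [16], adapted to diffusions in [9, 15]. For lattice walks, the directional zero–one law under finite dependence and the ballisticity conjecture for i.i.d. environments have recently been announced in [11, 12]. These results assume ellipticity. Theorem 1.1 shows that without it finite dependence does not yield a law of large numbers, however strong the mean drift is.

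For $\kappa=0$ there are limit theorems for weak fluctuations [8] and for time-dependent Gaussian incompressible flows [10]. In any incompressible flow the Lagrangian velocity is stationary [14], but its ergodicity is a separate matter.

The closest work is that of Bakhtin and Li [1, 2]. They construct mixing planar fields whose trajectories have no asymptotic direction. They also point out in [2] that, in the plane, finite dependence range does give an asymptotic direction; see [3] for a lattice theorem under weaker mixing. What Theorem 1.1 adds in the plane is the convergence of the speed and of all other Lagrangian averages. The counterexamples in [1, 2], like the one in [4] for random walks, are built from long corridors or trees in the medium, and their dependence range is infinite. To our knowledge, no counterexample with finite range was known. For periodic fields, Peirone [13] proved the existence of a drift for nonvanishing planar fields and showed that it can fail at some starting points in dimension three.

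We now describe the proofs. In the plane trajectories are ordered, and this makes the distance between two of them a martingale up to a bounded error. Consequently either all trajectories merge, or they all stay within bounded distance of parallel lines and the flow has a first integral. An ergodic theorem follows in each case.

In higher dimensions the tracer can carry a memory that the field does not have. We construct a system of disjoint infinite curves, invariant in law under all translations, with finite dependence range. Thin tubes around the curves trap almost every particle, and any dissipative dynamics can be installed in their cross-section. We choose one whose time averages oscillate, in the spirit of Bowen's example [17]. The curves are obtained from the finitely dependent colouring of Holroyd and Liggett [7] and a randomized rounding of the uniform flow to an integer flow. The rounding imitates the way monopoles are counted in lattice gauge theory [6]. The trapping field is a short-range version of the one used in gravitational allocation [5].

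**2. Notation and formulation of the main results.** We write points of $\mathbb R^d$ as $x=(s,y)$, with $s=x_1\in\mathbb R$ and $y\in\mathbb R^{d-1}$. The standard basis is $e_1,\dots,e_d$.

A random field, closed set or marked point set is *stationary* if its law is invariant under all translations of $\mathbb R^d$. It is *$r$-dependent* if its restrictions to any two sets at distance at least $r$ are independent, and *finitely dependent* if this holds for some $r$. A random field is *uniformly smooth* if it is $C^\infty$ and the field and each of its derivatives are bounded by deterministic constants.

The hypotheses of [9] on the stationary field $\mathbf u$ are as follows.

(A) $|\mathbf v|>\|\mathbf u-\mathbf v\|_\infty$, where $\mathbf v=\mathbb E\mathbf u(0)$.

(DR) $\mathbf u$ is $r$-dependent for some $r\ge1$.

(R) $\mathbf u$ is $C^1$, both $\mathbf u$ and $\nabla\mathbf u$ are bounded by a deterministic constant, and the values of $\mathbf u$ at any finite set of distinct points have a joint density.

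In [9], (DR) is required only for a ball and the complement of a larger concentric ball. Our examples have the stronger property stated here. Our planar proof uses only the independence of distant balls and of distant half-planes, which follows from the weaker property.

After a rotation, (A) gives $u_1\ge\delta$ for some $\delta>0$. Let $\Omega$ be the set of fields $\omega:\mathbb R^d\to\mathbb R^d$ that are bounded by $U$, are $U$-Lipschitz and have first component at least $\delta$. It is a compact metric space under locally uniform convergence. We put $\mathbf u(x)=\omega(x)$ and $T_x\omega=\omega(x+\cdot)$, and we denote the law of the field by $\mathbb P$. Let

$$
\mathcal F_s=\sigma(\mathbf u(x):x_1\le s),\qquad \mathcal G_s=\sigma(\mathbf u(x):x_1\ge s).
$$

Finally, $X(t;x)$ is the solution of $\dot X=\mathbf u(X)$ starting at $x$, and $X(t)=X(t;0)$.

THEOREM 2.1. *Let $d=2$, and let $\mathbb P$ be any stationary law on $\Omega$ satisfying* (DR). *There is a probability measure $\mu$ on $\Omega$ with the following properties.*

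(i) *$\mathbb P$-a.s., for every $x\in\mathbb R^2$ and every $F\in C(\Omega)$,*

$$
\lim_{t\to\infty}\frac1t\int_0^tF(T_{X(t';x)}\omega)\,dt'=\int F\,d\mu .
$$

*In particular, $X(t;x)/t\to\mathbf v_*:=\int\mathbf u(0)\,d\mu$.*

(ii) *Under $\mu$ the process $T_{X(t)}\omega$, and hence $\mathbf u(X(t))$, is stationary and ergodic. The restrictions of $\mu$ and $\mathbb P$ to $\mathcal G_r$ are equivalent.*

(iii) *For every $\varepsilon>0$ there is $\kappa_0>0$ such that, for $0<\kappa\le\kappa_0$, the solution of* (1.1) *satisfies $\limsup_{t\to\infty}|\mathbf x(t)/t-\mathbf v_*|\le\varepsilon$ a.s.*

By (iii), in the plane the Stokes drift of [9] converges to $\mathbf v_*$ as $\kappa\downarrow0$.

THEOREM 2.2. *Let $d\ge3$, $k\ge1$ and $\varepsilon>0$. There is a stationary, uniformly smooth field satisfying* (A), (DR), (R) *and $\|\mathbf u-e_1\|_{C^k}\le\varepsilon$, such that*

$$
\frac{X_1(t)}t-\Theta(\log t)\longrightarrow0\qquad\mathbb P\text{-a.s.}, \tag{2.1}
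$$

*where $\Theta$ is a deterministic, continuous, nonconstant, $2\pi$-periodic function. Thus $X(t)/t$ converges neither almost surely, nor in law, nor in mean. No probability measure absolutely continuous with respect to $\mathbb P$ makes $\mathbf u(X(t))$ stationary.*

THEOREM 2.3. *Let $d\ge3$, $k\ge1$ and $\varepsilon>0$. There is a stationary, uniformly smooth field satisfying* (A), (DR) *and*

$$
\nabla\cdot\mathbf u=0,\qquad u_1\equiv1,\qquad \mathbb E\mathbf u(0)=e_1,\qquad\|\mathbf u-e_1\|_{C^k}\le\varepsilon,
$$

*for which $\mathbf u(X(t))$ is stationary under $\mathbb P$ but not ergodic. The limit of $X_2(t)/t$ is a nonconstant random variable, and $\operatorname{Var}X_2(t)\sim ct^2$ with $c>0$.*

REMARK 2.4. In Theorem 2.3 the coordinate $x_1$ can be read as time. We then have a centered incompressible flow in $\mathbb R^{d-1}$, with finite correlation length and finite correlation time, that spreads a tracer ballistically.

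Theorem 2.2 shows that the transport equation $\partial_t\theta=\mathbf u(x/\epsilon)\cdot\nabla\theta$ need not homogenize under (DR). Indeed, the solution with initial datum $x_1$ has mean $x_1+t\Theta(\log(t/\epsilon))+o(1)$ as $\epsilon\to0$.

REMARK 2.5. We do not claim that the measure in Theorem 2.1 is absolutely continuous on the whole Borel $\sigma$-algebra. Parts (i) and (ii) give the conclusions for which that property is normally used. Theorems 2.2 and 2.3 concern specially constructed fields and say nothing about particular ensembles, such as functions of Gaussian fields.

**3. The separation of two trajectories in the plane.** In this section and the next, $d=2$. The orbits of $\mathbf u$ are the graphs of the solutions of

$$
\frac{dy}{ds}=b(s,y),\qquad b=u_2/u_1,\qquad |b|\le B:=U/\delta .
$$

Let $\varphi_{s,S}(y)$ be the value at $S$ of the solution equal to $y$ at $s$, and put $\varphi_s=\varphi_{0,s}$. Each $\varphi_{s,S}$ is an increasing homeomorphism of $\mathbb R$. Hence

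$$
\varphi_{s+r,S}(y-Br)\le\varphi_{s,S}(y)\le\varphi_{s+r,S}(y+Br),\qquad S\ge s+r. \tag{3.1}
$$

Stationarity and (DR) give the following renewal property.

(I) If $Y$ is $\mathcal F_s$-measurable, then the restriction of $T_{(s+r,Y)}\omega$ to $\{x_1\ge0\}$ is independent of $\mathcal F_s$ and has the same law as the restriction of $\omega$.

For fixed $y<y'$ we write $\Delta(s)=\varphi_s(y')-\varphi_s(y)>0$.

LEMMA 3.1. *Let $m(S)=\mathbb E\varphi_S(0)$. There is a constant $\bar b$ such that $|m(S)-\bar bS|\le2Br$ for all $S\ge0$. Moreover, a.s. $\Delta$ is bounded on $[0,\infty)$ and*

$$
\limsup_{s\to\infty}\Delta(s)-\liminf_{s\to\infty}\Delta(s)\le12Br. \tag{3.2}
$$

PROOF. Let $Y$ be bounded and $\mathcal F_s$-measurable. Then

$$
\big|\mathbb E[\varphi_{s,S}(Y)\mid\mathcal F_s]-Y-m(S-s)\big|\le2Br,\qquad S\ge s. \tag{3.3}
$$

For $S\ge s+r$ this follows from (3.1), (I) and the fact that $m$ is $B$-Lipschitz. For $S<s+r$ it follows from $|b|\le B$.

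Taking $Y=\varphi_s(0)$, we see that $m+2Br$ is subadditive and $m-2Br$ is superadditive. Fekete's lemma gives the first assertion.

By (3.3), $|\mathbb E[\Delta(S)\mid\mathcal F_k]-\Delta(k)|\le4Br$ for $S\ge k$. By a diagonal argument, there are $S_j\to\infty$ such that $\mathbb E[\Delta(S_j)\mid\mathcal F_k]$ converges weakly in $L^2$ for every integer $k\ge0$. The limits $M_k$ form a nonnegative martingale, and $|M_k-\Delta(k)|\le4Br$. The martingale converges a.s. to a finite $M_\infty$. Since $\Delta$ is $2B$-Lipschitz and $r\ge1$, we get $\limsup_s|\Delta(s)-M_\infty|\le6Br$. $\square$

PROPOSITION 3.2. *One of the following alternatives holds.*

(a) *Almost surely, $|\varphi_{s,S}(y)-y-\bar b(S-s)|\le17Br$ for all $y$ and all $s\le S$.*

(b) *There is a constant $K_1$ such that, for every $y<y'$, a.s. $\Delta(s)\le K_1$ for all large $s$. Moreover, $\Delta(s)\to0$ in probability.*

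PROOF. Suppose that for every $S$ the support of the law of $\varphi_S(0)$ has diameter at most $15Br$. Then $|\varphi_S(0)-\bar bS|\le17Br$ a.s., by Lemma 3.1. Stationarity and continuity give (a).

Otherwise there is an $S$ for which two independent copies $\xi,\xi'$ of $\varphi_S(0)$ satisfy $p:=\mathbb P[\xi'-\xi>15Br]>0$. The variable $\varphi_S(0)$ depends only on the field within distance $(1+B)S$ of the origin. Put

$$
\ell=r+S,\qquad K_0=2Br+2(1+B)S+r.
$$

Consider the two solutions started at level $s+r$ from the points $\varphi_s(y)+Br$ and $\varphi_s(y')-Br$. On the event $\{\Delta(s)\ge K_0\}$, conditionally on $\mathcal F_s$, their displacements up to level $s+\ell$ are independent copies of $\varphi_S(0)$. This follows from (DR) and stationarity. By (3.1), on this event,

$$
\mathbb P[\Delta(s+\ell)-\Delta(s)>13Br\mid\mathcal F_s]\ge p .
$$

By (3.2), such increments occur for only finitely many $s\in\ell\mathbb N$. Lévy's conditional Borel–Cantelli lemma therefore shows that $\Delta(k\ell)<K_0$ for all large $k$. We take $K_1=K_0+2B\ell$, which does not depend on $y,y'$.

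Now fix $N$ and $\varepsilon>0$. Start $N+1$ solutions at the points $y+i(y'-y)$, $0\le i\le N$. The $N$ consecutive gaps $\Delta_i(s)$ all have the law of $\Delta(s)$. When their sum is at most $K_1$, at most $K_1/\varepsilon$ of them exceed $\varepsilon$. Thus

$$
\mathbb P[\Delta(s)>\varepsilon]\le\frac{K_1}{\varepsilon N}+\mathbb P\Big[\sum_i\Delta_i(s)>K_1\Big].
$$

The last term tends to $0$ as $s\to\infty$, because the sum is itself a gap between two solutions. Letting $N\to\infty$ finishes the proof. $\square$

**4. The construction of an invariant measure in the plane.**

4.1. *Averages along orbits.* Call $f\in C(\Omega)$ *local* if it depends only on the field in some ball $\{|x|\le\rho\}$. Local functions are dense in $C(\Omega)$ by the Stone–Weierstrass theorem. By compactness, there is a bounded, concave, nondecreasing function $\varpi$ with $\varpi(0+)=0$ such that $|f(T_x\omega)-f(\omega)|\le\varpi(|x|)$. Put

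$$
A_L(y)=\frac1L\int_0^Lf(T_{(s,\varphi_s(y))}\omega)\,ds .
$$

PROPOSITION 4.1. *For each local $f$ there is a constant $\nu(f)$ such that a.s., for every $K$,*

$$
\lim_{L\to\infty}\sup_{|y|\le K}|A_L(y)-\nu(f)|=0 .
$$

PROOF. *Case* (a) *of Proposition* 3.2. Define

$$
Z(s,y)=\limsup_{S\to\infty}\big(\varphi_{s,S}(y)-\bar bS\big),\qquad \Gamma_c(s)=\inf\{y:Z(s,y)\ge c\}.
$$

The function $Z$ is constant along orbits and nondecreasing in $y$. It differs from $y-\bar bs$ by at most $17Br$. Since the flow consists of increasing homeomorphisms, $\Gamma_c(s)=\varphi_s(\Gamma_c(0))$.

From the definition,

$$
Z(s+s',y+y';\omega)=Z(s,y;T_{(s',y')}\omega)+y'-\bar bs'.
$$

Writing $G$ for the bounded random variable $\Gamma_0(0)$, we deduce that

$$
\Gamma_c(s)=c+\bar bs+G(T_{(s,c+\bar bs)}\omega). \tag{4.1}
$$

The group $s\mapsto T_{(s,\bar bs)}$ is mixing, by (DR). Birkhoff's theorem and (4.1) show that a.s., for all rational $c$ and all rational $h>0$,

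$$
A_L(\Gamma_c(0))\to\nu(f):=\mathbb Ef(T_{(0,G(\omega))}\omega),\qquad \frac1L\int_0^L(\Gamma_{c+h}-\Gamma_c)\,ds\to h .
$$

Each $y\in[-K,K]$ lies between $\Gamma_c(0)$ and $\Gamma_{c+h}(0)$ for one of finitely many $c\in h\mathbb Z$. Its orbit then stays between $\Gamma_c$ and $\Gamma_{c+h}$. Jensen's inequality gives

$$
\limsup_{L\to\infty}\sup_{|y|\le K}|A_L(y)-\nu(f)|\le\varpi(h).
$$

Now let $h\downarrow0$.

*Case* (b). Put $K_2=K_1+Br$. For $\ell>r+2\rho$ define

$$
I(y)=\int_\rho^{\ell-r-\rho}f(T_{(s,\varphi_s(y))}\omega)\,ds,\qquad I^*=\sup_{|y|\le K_2}|I(y)-I(0)| .
$$

These variables depend only on the field in the strip $0\le x_1\le\ell-r$. By monotonicity and Proposition 3.2(b),

$$
\mathbb EI^*\le\int_0^\ell\mathbb E\,\varpi\big(\varphi_s(K_2)-\varphi_s(-K_2)\big)\,ds=o(\ell).
$$

Let $Y_k=\varphi_{k\ell}(0)$ and $\omega_k=T_{(k\ell+r,Y_k)}\omega$. The pair $(I(0;\omega_k),I^*(\omega_k))$ is $\mathcal F_{(k+1)\ell}$-measurable. By (I), it is independent of $\mathcal F_{k\ell}$ and has the law of $(I(0),I^*)$. These pairs are therefore i.i.d.

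Almost surely, for all large $k$ and all $|y|\le K$, we have $|\varphi_{k\ell}(y)-Y_k|\le K_1$. Hence $|\varphi_{k\ell+r}(y)-Y_k|\le K_2$. The integral of $f$ along the orbit of $y$ over $[k\ell,(k+1)\ell]$ then differs from $I(0;\omega_k)$ by at most $I^*(\omega_k)+(r+2\rho)\|f\|_\infty$. The strong law of large numbers gives

$$
\limsup_{L\to\infty}\sup_{|y|\le K}\Big|A_L(y)-\frac{\mathbb EI(0)}\ell\Big|\le\frac{\mathbb EI^*+(r+2\rho)\|f\|_\infty}\ell .
$$

The right side tends to $0$ as $\ell\to\infty$. It follows that the numbers $\mathbb EI(0)/\ell$ converge, and their limit $\nu(f)$ has the required property. $\square$

4.2. *Proof of Theorem* 2.1(i) *and* (ii). The functional $\nu$ is linear and positive, and $\nu(1)=1$. It therefore defines a probability measure on $\Omega$. Using a countable dense set of local functions, we see that a.s. the convergence in Proposition 4.1 holds for all $f\in C(\Omega)$. Define

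$$
\mu(d\omega)=\Big(\int\frac{d\nu}{u_1(0)}\Big)^{-1}\frac{\nu(d\omega)}{u_1(0;\omega)} .
$$

Every orbit crosses the line $s=0$, and $dt=ds/u_1$ along it. This proves (i).

The maps $\omega\mapsto T_{X(t)}\omega$ form a continuous flow on $\Omega$. By (i), $\mu$ is the limit of the empirical measures of one of its orbits, so $\mu$ is invariant.

If $f$ is local and depends only on the field in $\{x_1\ge r\}$, then $\mathbb EA_L(0)=\mathbb Ef$ by (I). Hence $\nu=\mathbb P$ on $\mathcal G_r$. The restrictions of $\mu$ and $\mathbb P$ to $\mathcal G_r$ are thus equivalent.

Consider the event that the conclusion of Proposition 4.1 holds, for all $f$ in the countable dense set, for the orbits started on the line $s=r$. This event belongs to $\mathcal G_r$, since an initial piece of length $\rho$ does not affect the limits. It has $\mathbb P$-probability one, and so it has $\mu$-probability one. Thus $\mu$-a.e. point of $\Omega$ has time averages given by $\mu$. This means that $\mu$ is ergodic. $\square$

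4.3. *Proof of Theorem* 2.1(iii). The local function $f_*=(\mathbf u(0)-\mathbf v_*)/u_1(0)$ satisfies $\nu(f_*)=0$. Along a piece of an unperturbed orbit, $\int f_*\,ds$ equals the displacement minus $\mathbf v_*$ times the elapsed time. By Proposition 4.1 and bounded convergence,

$$
W_L:=\sup_{|y|\le Br}\Big|\int_0^Lf_*(T_{(s,\varphi_s(y))}\omega)\,ds\Big|\qquad\text{satisfies}\qquad\mathbb EW_L=o(L).
$$

Fix $\ell>r$ such that $r\|f_*\|_\infty+\mathbb EW_{\ell-r}\le\varepsilon\ell$. Let $t_k$ be the first time at which the diffusion (1.1) reaches the line $s=k\ell$. Let $\mathcal H_k$ be generated by $\mathcal F_{k\ell}$ and the path up to $t_k$. Put

$$
D_k=\mathbf x(t_{k+1})-\mathbf x(t_k)-(t_{k+1}-t_k)\mathbf v_* .
$$

Let $D_k^0$ be the same quantity for the unperturbed orbit started at $\mathbf x(t_k)$ and stopped on the line $s=(k+1)\ell$. Then

$$
|D_k^0|\le r\|f_*\|_\infty+W_{\ell-r}(T_{\mathbf x(t_k)+re_1}\omega).
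$$

The $\sigma$-algebra $\mathcal H_k$ is contained in $\mathcal F_{k\ell}\vee\sigma(\mathbf w)$, so it is independent of $\mathcal G_{k\ell+r}$. It follows that $\mathbb E[|D_k^0|\mid\mathcal H_k]\le\varepsilon\ell$.

Now condition on $\omega$ and on the path up to $t_k$, and use the strong Markov property. The first coordinate has drift at least $\delta$. Hence $t_{k+1}-t_k$ and $D_k$ have conditional second moments bounded uniformly in $\omega$, $k$ and $\kappa\le1$.

By Gronwall's inequality, the perturbed and unperturbed paths stay within $\sqrt\kappa\,e^{2U\ell/\delta}$ times the maximal Brownian increment during a time $2\ell/\delta$. The unperturbed path crosses the line $s=(k+1)\ell$ with $u_1\ge\delta$. So $D_k-D_k^0\to0$ as $\kappa\to0$ in conditional probability, and hence in conditional mean, uniformly in $\omega$, $k$ and the starting point.

For small $\kappa$ we conclude that $\mathbb E[|D_k|\mid\mathcal H_k]\le2\varepsilon\ell$. The strong law for martingale differences gives

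$$
\limsup_{k\to\infty}\frac{|\mathbf x(t_k)-t_k\mathbf v_*|}k\le2\varepsilon\ell .
$$

Since $\mathbf w(t)/t\to0$, we have $\liminf t_k/k\ge\ell/U$. The second moment bound gives $t_{k+1}-t_k=o(k)$ a.s. Therefore $\limsup_t|\mathbf x(t)/t-\mathbf v_*|\le2U\varepsilon$. $\square$

**5. A finitely dependent system of curves.** From now on $d\ge3$ and $n=d-1$. We identify a family of curves $\gamma:\mathbb R\to\mathbb R^n$ with the union of their graphs in $\mathbb R^d$. The purpose of this section is to prove the following result.

PROPOSITION 5.1. *There is a stationary, finitely dependent random family $\mathcal S$ of $C^\infty$ curves $\gamma:\mathbb R\to\mathbb R^n$ such that, for some deterministic positive constants $\Lambda_j$, $\delta_0$ and $R_0$:*

(S1) *$|\gamma^{(j)}(s)|\le\Lambda_j$ for all $\gamma\in\mathcal S$, $s\in\mathbb R$ and $j\ge1$;*

(S2) *$|\gamma(s)-\tilde\gamma(s)|\ge\delta_0$ for all $s$ and all distinct $\gamma,\tilde\gamma\in\mathcal S$;*

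(S3) *for every $(s,y)$ there is $\gamma\in\mathcal S$ with $|\gamma(s)-y|\le R_0$.*

5.1. *Local rules.* A *local rule of range $R$* is a Markov kernel from input configurations on $\mathbb R^d$ to output configurations with two properties:

- the law of the output in a set $A$ depends only on the input within distance $R$ of $A$;
- given the input, the outputs in two sets at distance at least $2R$ are independent.

Conditioning on the input shows that such a rule turns an $r$-dependent input into an $(r+2R)$-dependent output. The input may be kept as part of the output. If the kernel commutes with translations, we call the rule *equivariant*, and it then preserves stationarity. Examples of local rules are deterministic functions of a bounded neighbourhood and the attachment of independent labels. We break all ties by the lexicographic order on $\mathbb R^d$, which is translation invariant.

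The next two lemmas are consequences of [7]. Their proofs are given in Appendix A.

LEMMA 5.2. *Consider point sets in which each point has at most $M$ other points within distance $R$. There is an equivariant local rule of range $R$ that colours such a set with $4^{M^2}$ colours, so that distinct points within distance $R$ get different colours.*

LEMMA 5.3. *There is a stationary, finitely dependent random set $\Pi\subset\mathbb R^d$ whose points are at mutual distance at least $1$, and such that every point of $\mathbb R^d$ is within distance $d$ of $\Pi$.*

5.2. *An integer flow on $\Pi$.*

LEMMA 5.4. *An equivariant local rule produces from $\Pi$ integers $N(p,q)$, $p,q\in\Pi$, such that, for a deterministic constant $C$:*

(i) *$0\le N(p,q)\le C$, and $N(p,q)=0$ unless $q_1-p_1\ge1$ and $|q-p|\le C$;*

(ii) *$\sum_qN(p,q)=\sum_qN(q,p)\ge1$ for every $p$.*

PROOF. *Step* 1: *a real flow.* Let $\pi(x)$ be the point of $\Pi$ nearest to $x$. Put

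$$
h_1=(2d+1)e_1,\qquad h_2=e_2,\qquad h_3=e_3,\qquad D=4d+3 .
$$

A *$k$-cube* is a map $c:\{0,1\}^k\to\Pi$ whose image has diameter at most $D$. A *$k$-chain* is a formal sum of $k$-cubes with real coefficients, possibly infinitely many. Define

$$
\partial c=\sum_{j=1}^k(-1)^j\big(c|_{\epsilon_j=0}-c|_{\epsilon_j=1}\big).
$$

Each cube is a face of a bounded number of cubes. Hence $\partial$ is defined on all chains, and it is bounded in the supremum norm by a constant depending only on $d$. It maps integer chains to integer chains, and $\partial\partial=0$. A $1$-cube is an ordered pair $[p,q]$, and $\partial[p,q]=[q]-[p]$.

For $I=\{i_1<\dots<i_k\}\subset\{1,2,3\}$ and an affine function $g$, define

$$
C_I(g)=\int_{\mathbb R^d}g(x)\Big[\epsilon\mapsto\pi\Big(x+\sum_j\epsilon_jh_{i_j}\Big)\Big]\,dx .
$$

The coefficient of each cube is an integral over a bounded set, and it depends only on $\Pi$ near that cube. A change of variables on the faces $\epsilon_j=1$ gives

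$$
\partial C_I(g)=\sum_{j=1}^k(-1)^jC_{I\setminus\{i_j\}}\big(g-g(\cdot-h_{i_j})\big).
$$

Let $J=C_{\{1\}}(1)$, and let $x_2,x_3$ denote coordinate functions. Then

$$
\partial C_{\{1,2\}}(x_2)=J,\qquad\partial C_{\{1,2,3\}}(x_3)=-C_{\{1,2\}}(1). \tag{5.1}
$$

The coefficient $J(p,q)$ is the volume of $\{x:\pi(x)=p,\ \pi(x+h_1)=q\}$. It is bounded and nonnegative, and it vanishes unless $q_1-p_1\ge1$. The sum $\sum_qJ(p,q)$ is the volume of the Voronoi cell of $p$, which contains a ball of radius $1/2$. The sum has a bounded number of nonzero terms. Therefore the maximizer $\vartheta p$ of $J(p,\cdot)$ satisfies, with $c_0=c_0(d)>0$,

$$
J(p,\vartheta p)\ge c_0,\qquad(\vartheta p)_1\ge p_1+1,\qquad|\vartheta p-p|\le D. \tag{5.2}
$$

*Step* 2: *rounding.* Let $\tau$ be a $3$-chain whose coefficients are independent and uniform on $[0,1)$, given $\Pi$. For a large constant $\rho$, take integer and fractional parts coefficient by coefficient:

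$$
\rho\,C_{\{1,2\}}(x_2)+\partial\tau=Q+\sigma,\qquad Q\text{ integer},\quad0\le\sigma<1 .
$$

Put $N_0=\partial Q$. This is an integer chain with $\partial N_0=0$. By (5.1),

$$
N_0=\rho J-\partial\sigma . \tag{5.3}
$$

In particular $|N_0-\rho J|\le C_1$, with $C_1$ independent of $\rho$.

The chain $N_0$ is obtained from $\Pi$ by a local rule. The rule appears to depend on the origin, through the function $x_2$, but its kernel is equivariant. Indeed, moving the origin to $a$ replaces $x_2$ by $x_2-a_2$. By (5.1), this has the same effect as replacing $\tau$ by

$$
\tau+\rho\,a_2\,C_{\{1,2,3\}}(x_3).
$$

Modulo $1$, this chain has the same conditional law as $\tau$, given $\Pi$. The chain $\sigma$ depends on $\tau$ only modulo $1$. So the conditional law of $\sigma$ does not depend on the origin, and by (5.3) neither does that of $N_0$. This step needs the third coordinate.

*Step* 3: *positivity.* Write $N_0=\lfloor\rho J\rfloor+N_1$. The integer chain $N_1$ is bounded by $C_1+1$. Replace each negative term $-j[p,q]$ of $N_1$ by $j[q,p]$. Then, with $m=D+1$, replace each $[p,q]$ in the resulting nonnegative chain by

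$$
[p,\vartheta^mq]-\sum_{i=0}^{m-1}[\vartheta^iq,\vartheta^{i+1}q],
$$

where pairs of length greater than $D$ are now allowed. Neither replacement changes the boundary. Let $N$ be the sum of the new chain and $\lfloor\rho J\rfloor$.

Then $\partial N=0$. By (5.2), every pair occurring in $N$ has bounded length and advances the first coordinate by at least $1$. Negative contributions fall only on the pairs $[p,\vartheta p]$. Their total on each such pair is at most a constant $C_2$ independent of $\rho$. If we choose $\rho c_0\ge C_2+2$, then $N\ge0$ and $N(p,\vartheta p)\ge1$. This proves (i) and (ii). $\square$

5.3. *Proof of Proposition* 5.1. Draw $N(p,q)$ numbered copies of the segment from $p$ to $q$. At each $p\in\Pi$, order the incoming copies lexicographically, by the other endpoint and then by number. Order the outgoing copies in the same way. Join the $i$th incoming copy to the $i$th outgoing copy, and call this junction the *node* $(p,i)$.

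By Lemma 5.4, the segments link up into graphs of $C$-Lipschitz curves $\gamma:\mathbb R\to\mathbb R^n$. Every point of $\Pi$ lies on one of them, so (S3) holds. The number of curves meeting any unit ball is bounded. The curves may intersect or overlap, and we now move them apart.

For a node $\alpha=(p,i)$, let $I_\alpha$ be the closed interval of values of $s$ from $\alpha$ to the next node on its curve. Its length lies in $[1,C]$. Put

$$
\beta_\alpha(s)=(1-\operatorname{dist}(s,I_\alpha))_+ .
$$

For each node we shall add $z_\alpha\beta_\alpha$ to its curve, for some $z_\alpha\in\mathbb R^n$ with $|z_\alpha|\le1$. At each $s$, at most three of the functions $\beta_\alpha$ on a given curve are nonzero. So throughout the procedure each curve stays within distance $3$ of its initial position and remains $(C+3)$-Lipschitz. In particular, the number of curves that come within distance $2$ of the curve of $\alpha$ over $I_\alpha$ is always bounded by a constant. These pieces of curves, and the piece moved at $\alpha$, lie within a fixed distance $R'$ of $p$.

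Colour $\Pi$ by Lemma 5.2, with $R=2R'+4$. Process the nodes in rounds $j=1,\dots,j_*$, one round for each pair (colour of $p$, index $i$). The number $j_*$ is deterministic. Different nodes of one round inspect and modify disjoint regions.

In round $j$ we require $|z_\alpha|\le a_j$, where $a_1=1$. We also require that, after the move, the curve $\gamma$ of $\alpha$ satisfy

$$
|\gamma(s)-\tilde\gamma(s)|\ge\varepsilon_j\qquad\text{for all }s\in I_\alpha\text{ and all other curves }\tilde\gamma. \tag{5.4}
$$

Since $\beta_\alpha=1$ on $I_\alpha$, the forbidden values of $z_\alpha$ lie within $\varepsilon_j$ of a bounded number of arcs $\{\tilde\gamma(s)-\gamma(s):s\in I_\alpha\}$. These arcs have bounded length. The forbidden set thus has volume at most $C'\varepsilon_j^{n-1}$, for a constant $C'$.

Because $n\ge2$, we can choose a deterministic $\varepsilon_j\in(0,a_j]$ that makes this smaller than the volume of the ball of radius $a_j$. The admissible values of $z_\alpha$ then form a nonempty compact set, and we take its lexicographically least point. Finally we put $a_{j+1}=\varepsilon_j/8$.

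The rounds after the $j$th move each curve by at most $\sum_{j'>j}a_{j'}\le\varepsilon_j/7$. The intervals $I_\alpha$ of one curve cover $\mathbb R$. By (5.4), at the end any two curves are at distance at least $\varepsilon_{j_*}/2$ for every $s$.

Now convolve all the curves, in the variable $s$, with a fixed smooth probability density. Choose its support so small that no curve moves by more than $\varepsilon_{j_*}/8$. Then (S1)–(S3) hold, with $\delta_0=\varepsilon_{j_*}/4$. We have applied finitely many equivariant local rules to $\Pi$, so the family is stationary and finitely dependent. $\square$

**6. The failure of the law of large numbers.**

6.1. *Prescribing the dynamics seen by the tracer.* Fix a smooth function $\chi:\mathbb R^n\to[0,1]$ equal to $1$ for $|z|\le2$ and to $0$ for $|z|\ge3$.

PROPOSITION 6.1. *Let $V$ be a smooth vector field on $\mathbb R^n$ with $V(z)\cdot z<0$ for $|z|\ge1$, and let $\mathcal N\subset\mathbb R^n$ be a Borel set of Lebesgue measure zero. There are $\eta\in(0,\delta_0/8)$ and a uniformly smooth field $b:\mathbb R^d\to\mathbb R^n$, which is an equivariant local function of $\mathcal S$, with the following property. Almost surely, for the solution of $dy/ds=b(s,y)$ with $y(0)=0$, there are $\gamma\in\mathcal S$ and $s_0$ such that $z(s)=(y(s)-\gamma(s))/\eta$ satisfies*

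$$
z(s_0)\notin\mathcal N,\qquad\text{and}\qquad|z(s)|\le1,\quad\frac{dz}{ds}=V(z)\quad\text{for }s\ge s_0 .
$$

PROOF. Choose a smooth nonincreasing function $h\ge0$ on $[0,\infty)$ with $h(0)=1$, with $h'<0$ on $[0,R_0]$, and with $h=0$ on $[R_0+1,\infty)$. Off the curves, define

$$
b_0(s,y)=\sum_{\gamma\in\mathcal S}\psi(y-\gamma(s)),\qquad\psi(y)=-h(|y|)\frac{y}{|y|^n}.
$$

By (S2), the sum has a bounded number of nonzero terms. We have $\nabla\cdot\psi=-h'(|y|)|y|^{1-n}\ge0$. By (S3), therefore,

$$
\nabla_y\cdot b_0\ge c>0 \tag{6.1}
$$

off the curves, with $c$ deterministic.

Within distance $\delta_0/2$ of $\gamma(s)$, the terms coming from the other curves are bounded. So is $\dot\gamma$, while $|\psi(y)|\to\infty$ as $y\to0$. We can thus choose $\eta<\delta_0/8$ such that

$$
\big(b_0(s,y)-\dot\gamma(s)\big)\cdot\frac{y-\gamma(s)}{|y-\gamma(s)|}\le-1\qquad\text{for }0<|y-\gamma(s)|\le4\eta . \tag{6.2}
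$$

The tubes $\{|y-\gamma(s)|\le4\eta\}$ are disjoint. Outside them put $b=b_0$. In the tube of $\gamma$, with $z=(y-\gamma(s))/\eta$, put

$$
b=\chi(z)\big(\dot\gamma(s)+\eta V(z)\big)+(1-\chi(z))\,b_0 .
$$

This field is uniformly smooth. Along a solution lying in a tube,

$$
\frac{dz}{ds}=\chi(z)V(z)+(1-\chi(z))\frac{b_0-\dot\gamma}\eta .
$$

By (6.2) and the assumption on $V$, the product $z\cdot dz/ds$ is bounded above by a negative constant on $1\le|z|\le4$. So a solution that enters a tube reaches $\{|z|\le1\}$ in finite time and stays there. From then on it satisfies $dz/ds=V(z)$.

Fix a realization of $\mathcal S$. Let $E_K$ be the set of initial values $|y(0)|\le K$ whose solutions never enter a tube. By (6.1) and Liouville's formula, the image of $E_K$ at level $s$ has volume at least $e^{cs}|E_K|$. This image lies in a ball of radius $K+s\|b\|_\infty$. Letting $s\to\infty$ gives $|E_K|=0$.

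The flow consists of diffeomorphisms, and $\mathcal S$ is countable. Hence the initial values for which $(y(k)-\gamma(k))/\eta\in\mathcal N$, for some integer $k$ and some $\gamma$, also form a null set. The assertion thus holds, with an integer $s_0$, for Lebesgue-a.e. initial value. Stationarity and Fubini's theorem give it a.s. for $y(0)=0$. $\square$

6.2. *Proof of Theorem* 2.2. *Step* 1: *the dynamics in the tubes.* Write $z=(z_1,z_2,z')\in\mathbb R\times\mathbb R\times\mathbb R^{n-2}$, and put $E=\exp(-1/|z_1|)$. Let $\zeta$ be a smooth function that vanishes on $[-1/2,1/2]$ and satisfies $z_2\zeta(z_2)>0$ for $|z_2|>1/2$. Define

$$
V(z)=\Big(-z_1|z_1|E,\ \ -\sqrt E\,\Big(z_2-\tfrac14\sin\tfrac1{|z_1|}\Big)-\zeta(z_2),\ \ -z'\Big).
$$

The terms containing $E$ are set to zero at $z_1=0$. They vanish there to infinite order, so $V$ is smooth. We have

$$
V(z)\cdot z=-|z_1|^3E-\sqrt E\,z_2\Big(z_2-\tfrac14\sin\tfrac1{|z_1|}\Big)-z_2\zeta(z_2)-|z'|^2 .
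$$

Let $|z|\ge1$. If $|z_2|\ge1/4$, all four terms are nonpositive, and at least one is negative. If $|z_2|<1/4$, the second term is at most $\sqrt E/64$. In that case $|z'|^2>1/64$ or $|z_1|>0.9$, and the last or the first term outweighs it. Thus $V(z)\cdot z<0$.

Apply Proposition 6.1 with $\mathcal N=\{z_1=0\}$. For $s\ge s_0$, the function $T(s)=\exp(1/|z_1(s)|)$ satisfies $T'=1$. The difference $e(s)=z_2(s)-\frac14\sin\log T(s)$ satisfies

$$
e'=-T^{-1/2}e-\zeta(z_2)-\frac{\cos\log T}{4T}.
$$

Since $e\,\zeta(z_2)\ge0$, we get $|e|'\le-T^{-1/2}|e|+1/(4T)$ almost everywhere. Hence $e(s)\to0$. As $T(s)-s$ is constant,

$$
z_2(s)-\tfrac14\sin\log s\longrightarrow0\qquad\text{a.s.} \tag{6.3}
$$

*Step* 2: *the speed.* Put $g(s,y)=\chi(z)z_2$ in each tube, and $g=0$ elsewhere. For small $\lambda>0$ define

$$
\mathbf u^0(s,y)=\frac{\big(1,\ \lambda b(\lambda s,y)\big)}{1+\lambda g(\lambda s,y)} .
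$$

This field is stationary, finitely dependent and uniformly smooth, and $\|\mathbf u^0-e_1\|_{C^k}=O(\lambda)$. Its orbit through the origin is $s\mapsto(s,y(\lambda s))$, with $y$ as in Proposition 6.1. By (6.3), the time needed to reach level $s$ is

$$
\int_0^s\big[1+\lambda g(\lambda s',y(\lambda s'))\big]ds'=H(s)+o(s),\qquad H(s):=s+\frac\lambda4\int_0^s\sin\log(\lambda s')\,ds' .
$$

The function $H$ is increasing, bi-Lipschitz and not linear. It satisfies $H(e^{2\pi}s)=e^{2\pi}H(s)$. Hence $H^{-1}(t)=t\Theta(\log t)$, with $\Theta$ continuous, nonconstant and $2\pi$-periodic. This proves (2.1) for $\mathbf u^0$. By stationarity, the same asymptotics hold a.s. from any fixed starting point.

*Step* 3: *condition* (R). We use the following lemma, which is proved in Appendix B.

LEMMA 6.2. *There is a stationary, finitely dependent, uniformly smooth field $\xi:\mathbb R^d\to\mathbb R^d$ such that $(\xi(x^i),\nabla\xi(x^i))_{i\le m}$ has a density for all $m$ and all distinct points $x^1,\dots,x^m$.*

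Take $\xi$ independent of $\mathbf u^0$. For small $\lambda$, the map $\Psi(x)=x+\lambda\xi(x)$ is a diffeomorphism of $\mathbb R^d$. Put

$$
\mathbf u(x)=(\nabla\Psi(x))^{-1}\,\mathbf u^0(\Psi(x)).
$$

This field is stationary, finitely dependent and uniformly smooth, and $\|\mathbf u-e_1\|_{C^k}=O(\lambda)$. In particular, (A) holds for small $\lambda$.

The curve $\Psi(X(t))$ is the trajectory of $\mathbf u^0$ started at $\Psi(0)$, and this starting point is independent of $\mathbf u^0$. Since $\Psi(x)-x$ is bounded, (2.1) holds for $\mathbf u$.

Given $\mathbf u^0$ and the values $\xi(x^i)$, the matrices $\nabla\xi(x^i)$ have a joint density. For every vector $w\ne0$, the map $M\mapsto(I+\lambda M)^{-1}w$ is a submersion on its domain. As $\mathbf u^0$ never vanishes, $(\mathbf u(x^i))_{i\le m}$ has a density. Thus (R) holds.

The failure of convergence in law and in mean follows from (2.1), because $X(t)/t$ is bounded. Finally, suppose that $\mathbf u(X(t))$ were stationary under some $\mu\ll\mathbb P$. By Birkhoff's theorem, $X(t)/t$ would converge $\mu$-a.s. This contradicts (2.1). $\square$

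6.3. *Proof of Theorem* 2.3. Replace each $\gamma\in\mathcal S$ by $\gamma(s)+(\Lambda_1+1)s\,(1,0,\dots,0)$. This is a linear change of coordinates in $\mathbb R^d$. It preserves stationarity, finite dependence and (S1)–(S3), with a larger $\Lambda_1$. The first component of $\dot\gamma$ is now at least $1$.

Let $\chi_0$ be smooth, equal to $1$ for $|y|\le\delta_0/4$, and supported in $|y|<\delta_0/2$. For $1\le i,j\le n$ define

$$
a_{ij}(s,y)=\frac1{n-1}\sum_{\gamma\in\mathcal S}\chi_0(y-\gamma(s))\big[\dot\gamma_i(s)(y-\gamma(s))_j-\dot\gamma_j(s)(y-\gamma(s))_i\big],\qquad b_i=\sum_j\partial_{y_j}a_{ij}.
$$

The matrix field $a$ is antisymmetric, stationary and uniformly smooth. Hence $\nabla_y\cdot b=0$ and $\mathbb Eb=0$. A direct computation gives $b(s,y)=\dot\gamma(s)$ whenever $|y-\gamma(s)|<\delta_0/4$.

Put $\mathbf u(s,y)=(1,\lambda b(\lambda s,y))$. For small $\lambda$, this field satisfies all the conditions imposed on $\mathbf u$ in the theorem.

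For a stationary, bounded, smooth, divergence-free field, the process $\mathbf u(X(t))$ is stationary under $\mathbb P$; see [14]. Thus $X_2(t)/t$ converges, a.s. and in $L^2$, to a random variable $v_\infty$ with mean zero.

By (S3) and stationarity, with positive probability some $\gamma\in\mathcal S$ satisfies $|\gamma(0)|<\delta_0/4$. On this event

$$
X(t)=\big(t,\ \gamma(\lambda t)-\gamma(0)\big)\qquad\text{for all }t,
$$

so $v_\infty\ge\lambda$. Therefore $v_\infty$ is not constant, and the Lagrangian velocity is not ergodic. Moreover, $t^{-2}\operatorname{Var}X_2(t)\to\mathbb Ev_\infty^2>0$. $\square$

## APPENDIX A

**Proofs of Lemmas 5.2 and 5.3.** We use the following theorem of Holroyd and Liggett [7]. *There is a stationary process $(c_i)_{i\in\mathbb Z}$ with values in $\{1,2,3,4\}$ such that $c_i\ne c_{i+1}$ a.s., and whose restrictions to any two subsets of $\mathbb Z$ at distance greater than $1$ are independent.*

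**A.1. Proof of Lemma 5.2.** We decompose the graph into paths, as in Timár [18]. Join two points if their distance is at most $R$, and direct each edge towards its lexicographically larger end. Give the edge $p\to q$ the type $(i,j)$ if $q$ is the $i$th out-neighbour of $p$ and $p$ is the $j$th in-neighbour of $q$, in lexicographic order.

The edges of one type form disjoint directed paths, with no cycles. Isolated points count as paths. Colour each path with consecutive terms of an independent copy of $(c_i)$. By stationarity, it does not matter how the path is indexed. Assign to each point the vector of its $M^2$ colours, one for each type. Adjacent points receive different vectors, and the rule is equivariant.

Fix a set $A$ and a type. The maximal pieces of paths whose vertices all lie in $A$ are determined by the points within distance $R$ of $A$. Their colourings are independent, by the theorem of [7], and each has the law of consecutive terms of $(c_i)$. This gives the first property of a local rule. No edge joins two sets at distance at least $2R$, so the same theorem gives the second property. $\square$

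**A.2. Proof of Lemma 5.3.** Lattice versions of this lemma follow from [7]. We need invariance under all translations, and we obtain it by starting at an arbitrarily small scale.

Call a set an *$a$-net* if its points are at mutual distance at least $a$ and every point of $\mathbb R^d$ is within distance $da$ of it. In an $a$-net, each point has at most $5^d$ points within distance $2a$. Colour the net by Lemma 5.2, with $R=2a$. Go through the colours in order, and keep a point if no point kept earlier is within distance $2a$ of it. The kept points form a $2a$-net, because $da+2a\le2da$. This operation is equivariant, and it increases the dependence range by at most $Ca$, where $C=C(d)$.

Apply it $m$ times, starting from the deterministic lattice $2^{-m}\mathbb Z^d$. The result is a random $1$-net whose law is invariant under $2^{-m}\mathbb Z^d$. It is $(C+1)$-dependent for every $m$, since $\sum_{j\ge1}2^{-j}=1$.

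The $1$-nets form a compact set in the vague topology of counting measures. Let $\Pi$ be a subsequential limit in law as $m\to\infty$. Its law is invariant under all dyadic translations, and hence, by continuity, under all translations. Take two open sets at distance at least $C+1$. The independence of the integrals of continuous test functions compactly supported in them passes to the limit. So $\Pi$ is finitely dependent. $\square$

## APPENDIX B

**Proof of Lemma 6.2.** Let $\Pi$ be as in Lemma 5.3. Let $(f_j)$ be a sequence of smooth vector fields, compactly supported in the open ball $\{|x|<d+1\}$, that is dense among such fields in the $C^1$ norm. Choose $c_j>0$ with $c_j\|f_j\|_{C^j}\le2^{-j}$. With independent labels $\theta_{p,j}$, uniform on $[-1,1]$, put

$$
\xi(x)=\sum_{p\in\Pi}\sum_{j\ge1}c_j\theta_{p,j}f_j(x-p).
$$

This field is stationary, finitely dependent and uniformly smooth.

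Fix $\Pi$ and distinct points $x^1,\dots,x^m$. Each $x^i$ lies in the open ball of radius $d+1$ about some $p\in\Pi$. That ball supports a smooth field with any prescribed value and gradient at $x^i$ which vanishes near the other points. Hence the values and gradients at $x^1,\dots,x^m$ of the fields $f_j(\cdot-p)$ span a dense subspace of $\mathbb R^{m(d+d^2)}$. Finitely many of them therefore span the whole space.

Condition also on all labels other than those of these finitely many fields. The vector $(\xi(x^i),\nabla\xi(x^i))_{i\le m}$ is then the image, under a surjective affine map, of a random vector with a density. So it has a density. $\square$
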